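\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sets with small sumset: a short proof of Riblet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riblet described the pairs of compact sets of reals that nearly attain Ruzsa's
lower bound for $\lambda(A+B)$. We give a short proof of his theorem, with the
same conclusion and weaker hypotheses. It uses no inverse theorem in the circle.
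Its only external ingredient is Raikov's inequality.
\end{abstract}

\section{Introduction and result}

Two nonempty compact sets $A,B\subseteq\R$ always satisfy
\begin{equation}\label{BM}
\lambda(A+B)\ge\lambda(A)+\lambda(B),
\end{equation}
because $A+B$ contains $A+\min B$ and $\max A+B$, which share only one point.
More can be said when the diameter $D_B=\max B-\min B$ is large. For sets of
positive measure, define an integer $K\ge1$ and a real number $\delta$ by
\begin{equation}\label{Kdelta}
\frac{\lambda(A)}{\lambda(B)}=\frac{K(K-1)}2+K\delta,\qquad 0\le\delta<1 .
\end{equation}

\begin{theorem}[Ruzsa \cite{Ruzsa}]
If $A,B\subseteq\R$ are compact and of positive measure, then
$$\lambda(A+B)\ge\lambda(A)+\min\big(D_B,(K+\delta)\lambda(B)\big).$$
\end{theorem}

De Roton \cite{deRoton} showed that if
$\lambda(A+B)=\lambda(A)+(K+\delta)\lambda(B)<\lambda(A)+D_B$, then $A$ and $B$
are translates of
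\begin{equation}\label{models}
\begin{split}
A_0&=\bigcup_{k=1}^K\big[(k-1)(D_B-b_-),\ (k-1)D_B+(K-k)b_++\delta\lambda(B)\big],\\
B_0&=[0,b_+]\cup[D_B-b_-,D_B],
\end{split}
\end{equation}
for some $b_+,b_-\ge0$ with sum $\lambda(B)$. Riblet proved that this
description is stable (Th\'eor\`eme 1.3 in the arXiv version of \cite{Riblet},
whose numbering we use).

\begin{theorem}[Riblet]\label{thmRiblet}
Let $A,B\subseteq\R$ be compact, with $0<\lambda(B)\le\lambda(A\bmod D_B)$ and
$\lambda(A+B)=\lambda(A)+(K+\delta+\varepsilon)\lambda(B)$. Put
$\rho_0=3.1\times10^{-1549}$, and assume that
$\big(K+\delta+(K^2\log K+12)\varepsilon\big)\lambda(B)<D_B$ and
$$0<\varepsilon<\min\left(\Big(\frac{\delta}{3K}\Big)^3,\
\frac{1-\delta}{K^3\log K},\ \frac{\rho_0}{K\lambda(B)}\right).$$
Then there are $b_+,b_-\ge0$ with $b_++b_-\le(1+\varepsilon)\lambda(B)$ such
that, in the notation \eqref{models}, a translate of $B_0$ contains $B$ and a
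translate of $A_0+[0,\varepsilon\lambda(B)]$ contains $A$.
\end{theorem}

Riblet's proof rests on the inverse theorem of Candela and de Roton \cite{CdR}
in the circle $\T=\R/\Z$. That theorem is derived from a result of Grynkiewicz
in $\Z/p\Z$, which is the source of $\rho_0$. It describes the sets only up to
dilation by an unknown integer, and a long argument is needed to show that this
integer is $1$. One must then locate most of $A$, and treat the remaining points
by a case analysis. The proof given here needs none of these steps, and it
yields the following statement.

\begin{theorem}\label{main}
Let $A,B\subseteq\R$ be compact, with $0<\lambda(B)\le\lambda(A)$ and
$\lambda(A+B)=\lambda(A)+(K+\delta+\varepsilon)\lambda(B)$. The conclusion of
Theorem \ref{thmRiblet} holds as soon as
$$0\le\varepsilon<\min\left(\frac{\delta}{25K},\ \frac{1-\delta}{K+1}\right)
\qquad\text{and}\qquad (K+\delta+5K\varepsilon)\lambda(B)<D_B .$$
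\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorem \ref{thmRiblet}. Indeed
$\lambda(A\bmod D_B)\le\lambda(A)$, so in both statements
$\lambda(B)\le\lambda(A)$ and hence $K\ge2$. For such $K$ we have
$(\delta/3K)^3\le\delta/(25K)$, $K+1\le K^3\log K$ and $5K\le K^2\log K+12$.
\end{remark}

Let $\mu$ be the Haar probability measure on $\T$. The only result on sumsets
that we use without proof is the circle analogue of \eqref{BM}, on which Ruzsa's
bound itself depends.

\begin{theorem}[Raikov \cite{Raikov}; see also \cite{Kneser}]\label{thmRaikov}
If $E,F\subseteq\T$ are nonempty and compact, then
$\mu(E+F)\ge\min\big(1,\mu(E)+\mu(F)\big)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

There are three steps. First, Ruzsa's counting modulo $D_B$ isolates a set
$C\subseteq A$ which is smaller than $B$ and has a small sum with $B$. The same
counting, \emph{with the two summands exchanged}, shows that $C$ fills roughly
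half of its convex hull or more. This is what makes an inverse theorem in $\T$
unnecessary. Second, an elementary lemma shows that a subset of $\T$ having a
small sum with a set of this kind misses a long arc. We apply it to $B$ and then
to $A$. Third, the two arcs cut $B$ into two blocks and $A$ into $K$ blocks, and
we compare the endpoints of these blocks.

Several ingredients come from earlier work. Lemma \ref{count} and Corollary
\ref{hull} are essentially Ruzsa's \cite{Ruzsa} (see also \cite{deRoton}), and
this counting is also the starting point of de Roton and Riblet. Shrinking a
nearly critical set by intersecting it with a translate, as in Lemma \ref{half},
is a known device, used for instance by Tao \cite{Tao}. Serra and Z\'emor
\cite{SZ} use a small dense auxiliary set to force a long gap in a subset of
$\Z/p\Z$. Our Lemma \ref{gap} serves the same purpose, and its proof combines
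Schnirelmann's counting in gaps with a base point chosen as in the rising sun
lemma. Finally, the inequalities between blocks in Lemma \ref{blocks} and
Section \ref{full} are a condensed form of those in \cite[\S2.5.4]{Riblet}.

\subsection{Hypotheses and notation}

After a dilation and a translation we have $\min B=0$ and $\max B=1$. Put
$$S=A+B,\quad b=\lambda(B),\quad w=(\delta+\varepsilon)b,\quad
\eta=K\varepsilon b,\quad \Delta=\lambda(S)-\lambda(A)=Kb+w .$$
Since $K\ge2$, the hypotheses give $\varepsilon<1/50$ and
\begin{equation}\label{hyp}
25\eta<w,\qquad w+\eta<b,\qquad 2b+w\le\Delta<1-\tfrac92\eta .
\end{equation}
The concave function
$$Q(n)=n\Delta-\frac{n(n+1)}2\,b-\lambda(A)$$
will appear twice. By \eqref{Kdelta} we have $Q(K)=\eta$, and then
$Q(K-1)=\eta-w$ and $Q(K+1)=\eta+w-b$. The last two values are negative, so
\begin{equation}\label{Q}
\text{$K$ is the only integer $n$ such that $Q(n)\ge0$.}
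\end{equation}
We write $\pi:\R\to\T$ for the projection. For nonempty compact sets
$X,Y\subseteq\R$ we put
$$h(X)=D_X-\lambda(X),\qquad e(X,Y)=\lambda(X+Y)-\lambda(X)-\lambda(Y).$$
Both quantities are nonnegative.

\subsection{Counting modulo the diameter}

For a compact set $E\subseteq\R$ and $k\ge1$, let $E^{(k)}$ be the set of those
$x\in E$ for which at least $k$ of the points $x,x+1,x+2,\dots$ lie in $E$. This
set is compact, and we put $m_k(E)=\mu(\pi(E^{(k)}))$. The map $\pi$ is a
bijection from $E^{(k)}\setminus E^{(k+1)}$ onto $\pi(E^{(k)})$, so
$$\lambda(E^{(k)})=\sum_{j\ge k}m_j(E),\qquad\text{and in particular}\qquad
\lambda(E)=\sum_{j\ge1}m_j(E).$$

\begin{lemma}\label{count}
Let $X,Y\subseteq\R$ be nonempty compact sets with $\min Y=0$ and $\max Y=1$.
Put $\Gamma=\lambda(X+Y)-\lambda(X)$, and let $N$ be the largest integer with
$X^{(N)}\neq\varnothing$. Then
\begin{equation}\label{proj}
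\mu(\pi(X+Y))\le\Gamma .
\end{equation}
If $\Gamma<1$, then for $1\le k\le N$ we have
\begin{gather}
\sigma_k:=m_k(X+Y)-m_k(X)-\lambda(Y)\ge0,\label{level}\\
\Gamma-k\lambda(Y)-m_k(X)\ge\sigma_1\ge0.\label{chain}
\end{gather}
\end{lemma}

\begin{proof}
Write $x_k=m_k(X)$ and $s_k=m_k(X+Y)$. As $0,1\in Y$, we have
$X^{(k)}\subseteq(X+Y)^{(k+1)}$, so $s_{k+1}\ge x_k$. Hence, for every $k\ge1$,
\begin{equation}\label{telescope}
\Gamma=x_k+\sum_{j\le k}(s_j-x_j)+\sum_{j\ge k}(s_{j+1}-x_j)
\ge x_k+\sum_{j\le k}(s_j-x_j).
\end{equation}
The case $k=1$ is \eqref{proj}. If $\Gamma<1$, then $s_k\le s_1<1$. Since
$X^{(k)}+Y\subseteq(X+Y)^{(k)}$, Theorem \ref{thmRaikov} gives \eqref{level}.
Inserting \eqref{level} in \eqref{telescope} gives \eqref{chain}.
\end{proof}

\begin{cor}\label{hull}
Let $X,Y\subseteq\R$ be compact sets of positive measure. If
$$e(X,Y)<\min\Big(\lambda(X),\ \frac{\lambda(X)+\lambda(Y)}2,\ 2\lambda(Y)\Big),$$
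and in particular if $e(X,Y)<\min(\lambda(X),\lambda(Y))$, then $h(Y)\le e(X,Y)$.
\end{cor}

\begin{proof}
We may assume that $\min Y=0$ and $\max Y=1$. If $h(Y)>e(X,Y)$, then $\Gamma<1$,
and \eqref{chain} gives $e(X,Y)\ge m_k(X)+(k-1)\lambda(Y)$ for $k\le N$. Thus
$e(X,Y)\ge\lambda(X)$ if $N=1$, $2e(X,Y)\ge\lambda(X)+\lambda(Y)$ if $N=2$, and
$e(X,Y)\ge2\lambda(Y)$ if $N\ge3$. All three are excluded.
\end{proof}

We now return to $A$ and $B$. Put $C=A^{(K)}$ and $c=\lambda(C)$.

\begin{lemma}\label{top}
We have $m_1(S)-m_1(A)\le(1+\varepsilon)b$ and
$$w-\eta\le c\le w,\qquad h(C)\le e(C,B)\le w .$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{count} to $(A,B)$, for which $\Gamma=\Delta<1$. The $N$ numbers
$\Delta-kb-m_k(A)$ are at least $\sigma_1\ge0$, and their sum is $Q(N)$. By
\eqref{Q}, $N=K$ and this sum is $\eta$. Hence $\sigma_1\le\eta/K=\varepsilon b$,
which is the first claim. Also $c=m_K(A)$, so the last of these numbers is
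$w-c$, and it lies in $[0,\eta]$. Next, $C+B\subseteq S^{(K)}$, so \eqref{level}
gives
$$\lambda(C+B)\le\lambda(S)-\sum_{k<K}\big(m_k(A)+b\big)
=\Delta+c-(K-1)b=c+b+w .$$
Finally $w<\min(b,(b+c)/2,2c)$, by \eqref{hyp} and because $c\ge w-\eta$. So
Corollary \ref{hull} applies with $X=B$ and $Y=C$.
\end{proof}

For the next step we need a set with the same properties as $C$ and half its
measure. Put $v=c/2$. By Lemma \ref{top} and \eqref{hyp},
\begin{equation}\label{v}
12\eta<v<b/2 .
\end{equation}

\begin{lemma}\label{half}
There is a compact set $V\subseteq\R$ of measure $v$ such that
$$h(V)\le e(V,B)\le v+2\eta<\tfrac76v .$$
\end{lemma}

\begin{proof}
The function $t\mapsto\lambda(C\cap(C+t))$ is continuous, even and nonnegative,
with integral $c^2$. Its mean on $[0,c]$ is therefore at most $c/2$, while its
value at $0$ is $c$. So there is $t\in[0,c]$ such that $V=C\cap(C+t)$ has
measure $c/2$.

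The set $U=C\cup(C+t)$ has measure $3c/2$ and diameter at most
$2c+h(C)\le3w<1$, so $\pi$ is injective on it. Also $3c/2+b<2b+w<1$. By
\eqref{proj} and Theorem \ref{thmRaikov},
$$\lambda(U+B)\ge\lambda(U)+\mu(\pi(U+B))\ge3c+b .$$
The union of $C+B$ and $C+B+t$ is $U+B$, and their intersection contains $V+B$.
Since $e(C,B)\le w\le c+\eta$, we get
$$\lambda(V+B)\le2(2c+b+\eta)-(3c+b)=2v+b+2\eta .$$
Thus $e(V,B)\le v+2\eta<\frac76v$. As $b>2v$, Corollary \ref{hull} applies with
$X=B$ and $Y=V$.
\end{proof}

\subsection{$B$ modulo $D_B$ lies in a short arc}

A \emph{gap} of a nonempty compact set $Y\subseteq\T$ is a connected component
of $\T\setminus Y$.

\begin{lemma}\label{gap}
Let $X\subseteq\R$ be compact and of positive measure, let $Y\subseteq\T$ be
nonempty and compact, and put $T=Y+\pi(X)$. If no gap of $Y$ is longer than
$D_X$, then
$$1-\mu(T)\le\frac{2h(X)}{\lambda(X)}\big(\mu(T)-\mu(Y)\big).$$
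\end{lemma}

\begin{proof}
Assume that $\min X=0$, and write $d=D_X$, $\ell=\lambda(X)$, $H=h(X)$. Let
$x_0$ minimize
$$\varphi(x)=2H\,\lambda([0,x]\cap X)-\ell\,\lambda([0,x]\setminus X)$$
on $[0,d]$. Then $x_0\in X$, because $\varphi$ is strictly decreasing near every
point of $[0,d]\setminus X$. From $\varphi(x_0)\le\varphi(0)=0$ we get
$2H\lambda([0,x_0]\cap X)\le\ell H$, that is,
\begin{equation}\label{tail}
2H\,\lambda([x_0,d]\cap X)\ge\ell H .
\end{equation}

The set $Y+\pi(x_0)$ is contained in $T$. Each of its gaps has the form
$$G=\{y+\pi(t):x_0<t<x_0+g\},\qquad\text{with } y\in Y,\quad y+\pi(g)\in Y,
\quad g=\mu(G)\le d .$$
Summing over the gaps, we see that it is enough to prove
$\ell\,\mu(G\setminus T)\le2H\,\mu(G\cap T)$. Observe that $y+\pi(t)\in T$
whenever $t\in X$ or $t-g\in X$.

If $x_0+g\le d$, then
$2H\mu(G\cap T)-\ell\mu(G\setminus T)\ge\varphi(x_0+g)-\varphi(x_0)\ge0$.

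If $x_0+g>d$, then a point of $G\setminus T$ has either
$t\in[x_0,d]\setminus X$, or $t>d$ and $t-g\in[0,x_0]\setminus X$. Hence
$\mu(G\setminus T)\le H$. Since $\mu(G\cap T)\ge\lambda([x_0,d]\cap X)$, we
conclude by \eqref{tail}.
\end{proof}

Take $X=V$ and $Y=\pi(B)$. By \eqref{proj} and Lemma \ref{half},
\begin{equation}\label{VB}
\mu(\pi(V+B))-b\le e(V,B)\le v+2\eta<\tfrac76v .
\end{equation}
If $\pi(B)$ had no gap longer than $D_V$, Lemma \ref{gap} would give
$$1-b\le\Big(1+\frac{2h(V)}v\Big)\big(\mu(\pi(V+B))-b\big)
\le\frac{10}3\cdot\frac76\,v<4v=2c,$$
whereas $1-b>b+w>2c$ by \eqref{hyp}. So $[0,1]\setminus B$ has a component
$(b_+,1-b_-)$ of length greater than $D_V$. This defines $b_+$ and $b_-$. Put
$$B_+=B\cap[0,b_+],\qquad B_-=B\cap[1-b_-,1],\qquad B^*=(B_--1)\cup B_+ .$$
The points $0,b_+$ belong to $B_+$, and the points $1-b_-,1$ belong to $B_-$.
The set $B^*$ has measure $b$, diameter $b_++b_-<1-D_V$, and the same projection
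as $B$. Thus $\pi$ is injective on $V+B^*$, and \eqref{VB} gives
$e(V,B^*)\le2\eta$. By \eqref{v} and Corollary \ref{hull},
\begin{equation}\label{Bstar}
h(B^*)\le2\eta .
\end{equation}
We now repeat this argument with $B^*$ in the role of $V$ and $A$ in the role
of $B$.

\begin{lemma}\label{arcs}
We have $b_++b_-\le(1+\varepsilon)b$ and, after a translation of $A$,
\begin{equation}\label{strip}
A\subseteq\Z+(b_-,1-b_+).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{proj}, \eqref{hyp}, \eqref{Bstar} and Lemma \ref{top},
$$1-m_1(S)\ge1-\Delta>\tfrac92\eta\ge4\eta(1+\varepsilon)
\ge\frac{2h(B^*)}b\big(m_1(S)-m_1(A)\big).$$
By Lemma \ref{gap} with $X=B^*$ and $Y=\pi(A)$, the set $\pi(A)$ has a gap
longer than $b_++b_-$. Translating $A$ so that this gap contains
$\pi([-b_+,b_-])$, we obtain \eqref{strip}.

The compact set $A^*=(A+\Z)\cap[0,1]$ then satisfies $A^*+B^*\subseteq(0,1)$, so
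$$e(A^*,B^*)=m_1(S)-m_1(A)-b\le\varepsilon b .$$
Since $\varepsilon b\le\eta<c\le\min(m_1(A),b)$, Corollary \ref{hull} gives
$h(B^*)\le\varepsilon b$, as required.
\end{proof}

As $B\subseteq B_0$, the assertion of the theorem about $B$ is proved.

\subsection{Block structure of $A$}

It remains to place $A$ in a translate of
\begin{equation}\label{target}
A_0+[0,\varepsilon b]=\bigcup_{k=1}^K\big[(k-1)(1-b_-),\ k-1+(K-k)b_++w\big].
\end{equation}
This set is the sum of $[0,w]$ and $K-1$ copies of $B_0$. The problem is
therefore unchanged if we replace $(A,B)$ by $(-A,1-B)$ and exchange $b_+$ and
$b_-$, which also preserves \eqref{strip}. Writing
$\beta_\pm=\lambda(B_\pm)\le b_\pm$, we may thus assume that $\beta_+\ge b/2$.

Let $A_1,\dots,A_M$ be the nonempty sets among the $A\cap(n,n+1)$, $n\in\Z$,
listed from left to right. By \eqref{strip} they are compact, and if
$A_k\subseteq(n,n+1)$, then
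$$A_k+B_+\subseteq(n,n+1),\qquad A_k+B_-\subseteq(n+1,n+2).$$
So the $2M$ subsets $A_k+B_\pm$ of $S$ are pairwise disjoint, except that
$A_k+B_-$ may meet $A_{k+1}+B_+$. Put
$$r_k=\Delta-\lambda(A_k)-k\beta_+-(M+1-k)\beta_-\qquad(1\le k\le M).$$

\begin{lemma}\label{blocks}
We have $M=K$, and $0\le r_k\le\eta<\lambda(A_k)$ for every $k$.
\end{lemma}

\begin{proof}
Applying \eqref{BM} to each of the disjoint sets
$$A_1+B_+,\ \dots,\ A_k+B_+,\ A_k+B_-,\ \dots,\ A_M+B_-$$
gives $r_k\ge0$. The sum of the $r_k$ is $Q(M)$. By \eqref{Q}, $M=K$ and
$r_k\le\eta$. Since $k\beta_++(K+1-k)\beta_-\le Kb$, it follows that
$\lambda(A_k)\ge w-\eta>\eta$.
\end{proof}

\subsection{Full structure of $A$}\label{full}

For $k<K$, let $t_k$ be the measure of $(A_k+B_-)\setminus(A_{k+1}+B_+)$. Then
$$\lambda(S)=\sum_{k\le K}\lambda(A_k+B_+)+\sum_{k<K}t_k+\lambda(A_K+B_-).$$
Applying \eqref{BM} to the last term, we obtain
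$$\sum_{k\le K}e(A_k,B_+)+\sum_{k<K}t_k\le r_K\le\eta .$$
In particular $t_k\le\eta$ and
$e(A_k,B_+)\le\eta<\min(\lambda(A_k),\beta_+)$. Corollary \ref{hull} gives
$h(A_k)\le e(A_k,B_+)$, and therefore
\begin{equation}\label{budget}
\sum_{k\le K}h(A_k)+\sum_{k<K}t_k\le r_K=w+(K-1)\beta_--\lambda(A_K).
\end{equation}

In view of \eqref{target}, define
$$\alpha_k=\min A_k-(k-1)(1-b_-),\qquad \omega_k=\max A_k-(k-1)-(K-k)b_+ .$$
It suffices to show that $\max_k\omega_k-\min_k\alpha_k\le w$, for then the
translate of \eqref{target} by $\min_k\alpha_k$ contains $A$. For $k<K$, let
$p_k$ and $q_k$ be the positive parts of
\begin{align*}
\alpha_{k+1}-\alpha_k&=\min(A_{k+1}+B_+)-(\min A_k+1-b_-),\\
\omega_k-\omega_{k+1}&=(\max A_k+1)-\max(A_{k+1}+B_+),
\end{align*}
respectively. We claim that
\begin{equation}\label{ends}
p_k+q_k\le t_k+h(A_k).
\end{equation}
Consider the possibly empty intervals $L=[\min A_k,\min A_k+p_k)$ and
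$R=(\max A_k-q_k,\max A_k]$. The sets $(A_k\cap L)+1-b_-$ and $(A_k\cap R)+1$
are contained in $A_k+B_-$. The first lies to the left of $A_{k+1}+B_+$ and the
second to its right. Hence
$$\lambda(A_k\cap L)+\lambda(A_k\cap R)\le t_k\le\eta<\lambda(A_k).$$
Some point of $A_k$ therefore lies outside $L\cup R$, so $L$ and $R$ are
disjoint subintervals of $[\min A_k,\max A_k]$. The part of $L\cup R$ inside
$A_k$ has measure at most $t_k$, and the rest has measure at most $h(A_k)$. This
proves \eqref{ends}.

Since $\omega_K-\alpha_K=\lambda(A_K)+h(A_K)-(K-1)b_-$, inequalities
\eqref{ends} and \eqref{budget} give
$$\max_k\omega_k-\min_k\alpha_k\le\omega_K-\alpha_K+\sum_{k<K}(p_k+q_k)
\le w-(K-1)(b_--\beta_-)\le w .$$
Theorem \ref{main} is proved. \qed

\section{Remarks}

The value $\varepsilon=0$ is allowed in Theorem \ref{main}. The argument thus
also proves de Roton's description of the equality case when $K\ge2$ and
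$\delta>0$. In that case $A$ and $B$ are closed subsets of full measure of
translates of $A_0$ and $B_0$, and $B$ contains both extreme points, so the
inclusions are equalities.

The range of $\varepsilon$ in Theorem \ref{main} is optimal up to an absolute
constant factor. Fix $K\ge2$ and $0<\delta<1$, let $b>0$ be small, put
$\tau=1-b/2$, and for $N=K\pm1$ take
$$B=\{0,\tau\}+[0,b/2],\qquad A=\{0,\tau,\dots,(N-1)\tau\}+[0,\ell],$$
with $\ell$ chosen so that \eqref{Kdelta} holds. Then $D_B=1$ and
$\lambda(A+B)=(N+1)(\ell+b/2)$, which means that $Q(N)=0$.

For $N=K+1$ this gives $\varepsilon=(1-\delta)/(K+1)$. The conclusion fails,
because $D_A\ge K\tau$ exceeds the diameter $K-1+w$ of the set \eqref{target}.
When $\delta$ is close to $1$ all the other hypotheses hold, so the bound
$(1-\delta)/(K+1)$ is sharp.

For $N=K-1$ we get $\varepsilon=\delta/(K-1)$ and $\ell=Kb/2+w$. The conclusion
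for $B$ forces $b/2\le b_\pm\le(1/2+\varepsilon)b$. The components of
\eqref{target} then have length at most $(K-1)b/2+\delta b+w$, which is less
than $\ell$ if $\delta<1/2$. So for small $\delta$ the bound $\delta/(25K)$
cannot be raised beyond $\delta/(K-1)$.

\end{document}
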